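# Asymptotically de Sitter scalarized black holes with a massive scalar field coupled to the Gauss–Bonnet invariant and their (in)stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneously scalarized black holes in Einstein-scalar-Gauss-Bonnet (EsGB) gravity with a positive cosmological constant $\Lambda$ have been thought to require a scalar field with nodes. The known massless solutions also fail to approach de Sitter (dS) space. We prove that any scalar mass $m>0$ removes both obstructions. Firstly, we bound the coupling $\alpha_0$ at which the Schwarzschild–dS black hole becomes unstable. Then we show that a nodeless branch bifurcates from every subextremal black hole at $\alpha_0$. Its members are analytic across both horizons and asymptotically dS, and they occur for every coupling in the range $0<\alpha<m^2/(8\Lambda^2)$, which is exactly the range of nodeless clouds. For a light scalar we follow the branch to finite amplitude. Finally, we derive explicit criteria for radial stability. They show that a strong enough quartic self-interaction gives scalarized dS black holes with no growing radial or axial mode.

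## I. Introduction

Terms quadratic in the curvature are expected to matter wherever gravity is strong. The Gauss–Bonnet (GB) combination keeps the field equations of second order, and in four dimensions it becomes dynamical when multiplied by a function of a scalar field. The resulting EsGB theory has hairy black holes [1]. If the coupling is quadratic near $\phi=0$, the hair can arise spontaneously from a tachyonic instability [2–4]. In asymptotically flat space, the nodeless branch of the purely quadratic theory is radially unstable [5]. A quartic coupling [6,7] or a self-interaction [8] can stabilize it, and the direction of the bifurcation can be found from an amplitude expansion [9].

Since the expansion of the universe is accelerating, it is natural to ask what survives when $\Lambda>0$. The scalar must then be regular at two horizons, which leaves no freedom to adjust its behavior at infinity. For minimal coupling, the known dS hair is unstable [10].

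In EsGB theory, Ref. [11] found regular horizons but no complete dS solution. Brihaye, Herdeiro and Radu [12] constructed massless solutions with one node and showed that a far-field tachyon destroys their dS asymptotics; see also [13]. Yang, Fu, Kuang and Wu [14] added a scalar mass and mapped the instability of the Schwarzschild–dS (SdS) black hole numerically. They concluded that hair can only grow from clouds with $k\ge1$ nodes, whatever the mass, and computed $k=1$ solutions between the horizons. Later work has examined the obstruction to static dS hair for a linear coupling [15,16]. Very recently, asymptotically dS solutions were obtained numerically for a Higgs-like potential, with the scalar tending to the vicinity of its maximum [17].

To our knowledge, no spontaneously scalarized EsGB black hole has been shown to be asymptotically dS, and no radially stable one is known for $\Lambda>0$. This paper provides both by analytic methods. We shall prove the following.

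1. The restriction $k\ge1$ of [14] fails for every $m>0$. In the model of [14], and in its extensions by higher even powers of $\phi$, a nodeless asymptotically dS branch bifurcates from every subextremal SdS black hole.
2. Near the bifurcation, the radial stability of this branch is decided by an explicit integral of the cloud. A closed-form bound on the quartic terms guarantees stability, for any $m$ and any black hole mass. The $k\ge1$ branches are unstable there.
3. For a light scalar, the nodeless branch and its stability criterion are explicit at finite amplitude.

Section II presents the model. Section III treats the instability of the SdS black hole. The hairy solutions are constructed in Sec. IV and their stability is analyzed in Sec. V. Section VI concludes. We set $G=c=1$.

## II. Model

We consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2W(\phi)-2\nabla_\mu\phi\nabla^\mu\phi+F(\phi)\,\mathcal G\big],\tag{1}
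$$

where $\mathcal G$ is the GB invariant and $W,F$ are even analytic functions,

$$
W=\Lambda+\tfrac12m^2\phi^2+\tfrac12\lambda\phi^4+\dots,\qquad F=\alpha\phi^2+\beta\phi^4+\dots,\qquad \Lambda,m>0 .\tag{2}
$$

Dropping all terms beyond $\phi^2$ gives the model of [14], which we call the quadratic model.

For a metric $\gamma_{ab}dx^adx^b+r^2d\Omega^2$, put $N=(\nabla r)^2$ and $u=1-N$. With $\nabla$, $\Box$ and $R_2$ referring to $\gamma$, the field equations are

$$
2(r-4\nabla r\!\cdot\!\nabla F)(\nabla_a\nabla_br-\gamma_{ab}\Box r)+4u(\nabla_a\nabla_bF-\gamma_{ab}\Box F)+2r^2\nabla_a\phi\nabla_b\phi=\gamma_{ab}\big[r^2(\nabla\phi)^2+Wr^2-u\big],\tag{3}
$$

$$
\nabla^a(r^2\nabla_a\phi)-\tfrac12r^2W_\phi+F_\phi\big[uR_2+2(\Box r)^2-2\nabla_a\nabla_br\nabla^a\nabla^br\big]=0 .\tag{4}
$$

The angular equation follows from the Bianchi identity wherever $dr\ne0$. We take

$$
ds^2=-\sigma^2N dt^2+\frac{dr^2}N+r^2d\Omega^2,\qquad p=\phi',\quad \Sigma=\frac{\sigma'}\sigma,\quad Y=N'+2N\Sigma,\quad D=r+2(1-3N)F' .\tag{5}
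$$

Primes and dots denote $\partial_r$ and $\partial_t$, so that $F'=F_\phi p$. Up to terms quadratic in time derivatives, which we never need, the equations become

$$
DN'=u-Wr^2-N(r^2p^2+4uF''),\tag{6}
$$

$$
DY=u-Wr^2+r^2Np^2+\frac{4u\ddot F}{\sigma^2N},\tag{7}
$$

$$
D\dot N=-2r^2Np\,\dot\phi-4Nu\dot F'+2uY\dot F,\tag{8}
$$

$$
(\sigma r^2Np)'-\tfrac12\sigma r^2W_\phi-F_\phi(\sigma uY)'=\frac{r^2\ddot\phi}{\sigma N}+\frac{F_\phi u\ddot N}{\sigma N^2}.\tag{9}
$$

For static fields, (6) and (7) are equivalent to

$$
Y=\frac{u-Wr^2+r^2Np^2}D,\qquad \Sigma=\Sigma_0+\frac{2uF_\phi}Dp',\qquad \Sigma_0=\frac{(r^2+2uF_{\phi\phi})p^2}D .\tag{10}
$$

We regard $Y$ and $\Pi=r^2Np-F_\phi uY$ as functions of $(r,N,\phi,p)$. Equation (9) reads $\Pi'+\Sigma\Pi+F_{\phi\phi}puY-\frac12r^2W_\phi=0$. Using $N'=Y-2N\Sigma$, it takes the form

$$
\mathcal E\equiv N\Gamma p'+H=0,\tag{11}
$$

where subscripts denote partial derivatives and

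$$
H=\Pi_r+p\Pi_\phi+(Y-2N\Sigma_0)\Pi_N+\Sigma_0\Pi+F_{\phi\phi}puY-\tfrac12r^2W_\phi,\tag{12}
$$

$$
\Gamma=r^2-\frac{4uF_\phi}D(r^2p+2F_\phi Y)+\frac{4u^2F_\phi^2}{D^2}(r^2p^2-1+6F_\phi pY).\tag{13}
$$

The static problem is therefore $N'=a$, $\phi'=p$, $Np'=b$, with $b=-H/\Gamma$ and $a=Y-2N\Sigma_0-4uF_\phi b/D$. These functions are analytic wherever $D\Gamma\neq0$.

A regular horizon requires $N=H=0$. At $N=0$, Eq. (12) gives

$$
DH=F_\phi(2Wr+W_\phi r^2p+2Y)+D\big(r^2pY+F_\phi Y^2-\tfrac12r^2W_\phi\big)-2F_\phi r^2p^2Y-6F_\phi^2pY^2 .\tag{14}
$$

There $D_p=2F_\phi$ and $Y_p=-2F_\phi Y/D$, so differentiation yields $(DH)_p=D\Gamma Y$. Hence at a regular horizon

$$
H_p=\Gamma Y=\Gamma N' .\tag{15}
$$

This gives the local solution at a nondegenerate horizon $r_h$. By (15), the condition $H=0$ locally fixes $p(r_h)$ analytically in terms of $r_h$, $\phi(r_h)$ and the couplings. With $N=(r-r_h)\nu$, the system becomes

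$$
(r-r_h)(\phi,p,\nu)'=\big((r-r_h)p,\ b/\nu,\ a-\nu\big).
$$

At $r_h$ the right side vanishes, and its Jacobian is triangular with eigenvalues $0,-1,-1$. The Briot–Bouquet theorem [18] states that an analytic system of this form, with no positive integer eigenvalue, has a unique analytic solution through the given point, and that this solution depends analytically on parameters. We call it the *horizon solution*. The argument also applies to the rescaled versions of the system used below.

By (10), $\sigma$ is analytic and can be taken positive. The metric is then analytic across $r_h$ in Eddington–Finkelstein coordinates.

## III. Analysis of the (in)stability of the SdS black hole

For $\phi=0$ and $0<3M\sqrt\Lambda<1$ we have the SdS solution,

$$
\sigma=1,\qquad N=g(r)=1-\frac{2M}r-\frac{\Lambda r^2}3,\qquad \mathcal G=-\frac{4(ug')'}{r^2}=\frac{48M^2}{r^6}+\frac{8\Lambda^2}3,\tag{16}
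$$

with horizons $r_e<r_c$. Integrals run between the horizons, and $[\,\cdot\,]$ denotes the corresponding boundary term. Put $\rho=r_e/r_c$ and $V=\int r^2dr=(r_c-r_e)/\Lambda$. From $\int r^2\mathcal G\,dr=-4[g']$ we get

$$
\langle\mathcal G\rangle\equiv\frac1V\int r^2\mathcal G\,dr=\frac43\Lambda^2\,\Theta(\rho),\qquad \Theta(\rho)=\rho+4+\frac1\rho>6 .\tag{17}
$$

### A. Counting the growing modes

All our perturbation equations have the form

$$
\frac UP\,\ddot\eta=(P\eta')'-Q\eta .\tag{18}
$$

The coefficients are analytic on the closed static interval, $U>0$, and $P$ is positive inside with simple zeros at the ends. In the coordinate $dr_*=\sqrt U\,dr/P$, Eq. (18) becomes a Schrödinger problem on the line with an exponentially decaying potential.

Consider a mode $e^{-i\omega t}$ with $\operatorname{Im}\omega>0$, ingoing at the event horizon and outgoing at the cosmological horizon. It decays as $r_*\to\pm\infty$, so it is a bound state. Thus growing modes have purely imaginary frequency, and their number is the number of negative directions of

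$$
I[\eta]=\int(P\eta'^2+Q\eta^2)\,dr .\tag{19}
$$

Test functions may be nonzero at the horizons, since a cutoff at $|r_*|\sim L$ changes $I$ only by $O(1/L)$.

If $T$ is smooth and positive on the closed interval, integration by parts gives Jacobi's identity

$$
I[\eta]=\int\Big\{PT^2\big[(\eta/T)'\big]^2-\frac{(PT')'-QT}T\,\eta^2\Big\}dr .\tag{20}
$$

So there is no growing mode if $(PT')'-QT<0$ throughout. If it is positive throughout, then $I[T]<0$ and a growing mode exists.

### B. The threshold and the nodeless cloud

For the scalar multipole $\ell$ on SdS, we have $P=r^2g$, $U=r^4$ and $Q=\ell(\ell+1)+r^2\mu^2$, where $\mu^2=\frac12(m^2-\alpha\mathcal G)$. The clouds are the static solutions regular at both horizons. For $\ell=0$ they obey

$$
L\chi\equiv(r^2g\chi')'-r^2\mu^2\chi=0 .\tag{21}
$$

For each $\ell$, this is a Sturm–Liouville problem of Legendre type for $\alpha$, with positive weight $r^2\mathcal G$. Its eigenvalues are simple, and the $k$th eigenfunction has $k$ nodes. By the min-max principle, the number of growing modes equals the number of eigenvalues below $\alpha$. This explains the agreement between bifurcation points and stability borders observed in [14].

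We write $\alpha_0<\alpha_1<\dots$ for the $\ell=0$ eigenvalues. The lowest eigenvalue over all $\ell$ is

$$
\alpha_0=\min_\eta\frac{\int r^2(2g\eta'^2+m^2\eta^2)\,dr}{\int r^2\mathcal G\eta^2\,dr}.\tag{22}
$$

Using $\mathcal G\le\mathcal G(r_e)$ for a lower bound and $\eta=1$ for an upper bound, we obtain

$$
\frac{m^2}{\mathcal G(r_e)}<\alpha_0<\frac{3m^2}{4\Lambda^2\,\Theta(\rho)}<\frac{m^2}{8\Lambda^2}.\tag{23}
$$

The simple eigenvalue $\alpha_0$ is continuous in $M$. By (23), it tends to $0$ as $M\to0$ and to $m^2/(8\Lambda^2)$ in the Nariai limit. Nodeless clouds therefore occur precisely for $0<\alpha<m^2/(8\Lambda^2)$. At larger coupling every SdS black hole is unstable.

The argument for $k\ge1$ in [14] rests on the identity $\int r^2\mu^2\chi\,dr=0$. This forces a node when $\mu^2$ has one sign, as in the massless case of [12]. For $m>0$ and $\alpha=\alpha_0$, however, it is $\mu^2$ that changes sign.

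Two consequences will be needed. First, $\mu^2$ increases with $r$, so the positive cloud has $r^2g\chi'=\int_{r_e}^rr^2\mu^2\chi\,dr<0$ between the horizons and is decreasing. Second, (23) shows that the far field is not tachyonic at $\alpha=\alpha_0$:

$$
\mu_\infty^2\equiv\frac{m^2}2-\frac43\alpha\Lambda^2>\frac{m^2}3 .\tag{24}
$$

## IV. Scalarized hairy black hole solutions

We denote the event and cosmological horizons of a hairy solution by $r_-$ and $r_+$, and put $\epsilon=\phi(r_-)$.

### A. Construction between the horizons

We use bifurcation from a simple eigenvalue [19], in the form of a matching problem. Fix $M$ and $k$, and let $\alpha$ vary with the other couplings fixed. We determine $r_-$ by keeping the Wald entropy [20] at its SdS value,

$$
S_W=\pi\big[r_-^2+4F(\epsilon)\big]=\pi r_e^2 .\tag{25}
$$

Put $\phi=\epsilon y$ and divide (11) by $\epsilon$. Since $W$ and $F$ are even, the equations for $(N,y)$ are analytic in $\epsilon^2$. At $\epsilon=0$ they reduce to the vacuum equation for $N$ and to (21).

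Take the horizon solution at $r_-$ with $y=1$, and the horizon solution at $r_+$ with $y=y_+$. Continue both to $r=\Lambda^{-1/2}$, which lies between the horizons, and require $N$, $y$ and $y'$ to agree there. These are three analytic equations for $(r_+,y_+,\alpha)$. At $\epsilon=0$ they are solved by $(r_c,\chi(r_c),\alpha_k)$, where $\chi$ is the $k$th cloud normalized by $\chi(r_e)=1$.

The Jacobian at this point is invertible. To see this, let $(\delta r_+,\delta y_+,\delta\alpha)$ lie in its kernel.

- The equation for $N$ matches the mass parameters, so $(1-\Lambda r_c^2)\delta r_+=0$ and hence $\delta r_+=0$.
- The other two equations give a function $\delta y$, regular at both horizons, with $L\,\delta y=-\frac12\delta\alpha\,r^2\mathcal G\chi$. Multiplying by $\chi$ and integrating gives $\delta\alpha=0$.
- Then $\delta y$ is a multiple of $\chi$ that vanishes at $r_e$, so $\delta y_+=0$.

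The implicit function theorem now yields a branch of exact solutions,

$$
\phi=\epsilon\chi+\epsilon^3\chi_3+\dots,\qquad N=g+\epsilon^2n+\dots,\qquad \sigma=1+\epsilon^2s+\dots,\qquad \alpha=\alpha_k+\epsilon^2\hat\alpha+\dots\tag{26}
$$

The series converge on a fixed neighborhood of $[r_e,r_c]$, uniformly for $M$ in compact sets. For small $\epsilon$, the function $N$ has exactly two simple zeros there, $D$ and $\Gamma$ are positive, and $\phi$ has $k$ nodes between the horizons.

### B. Extension beyond the cosmological horizon

For $r>r_+$ we introduce

$$
\tau=\ln r,\qquad x=\frac1r,\qquad z=-\frac N{r^2},\qquad \xi=r\phi' .\tag{27}
$$

Since $u=r^2(x^2+z)$ and $1-3N=r^2(x^2+3z)$, the quantities $D/r$, $Y/r$, $r\Sigma_0$, $\Gamma/r^2$ and $H/r^2$ are analytic functions of $(x,z,\phi,\xi)$ for small $(\phi,\xi)$. This remains true at $x=0$. The field equations therefore form an analytic autonomous system for $z>0$:

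$$
x_\tau=-x,\qquad z_\tau=-2z-\frac ar,\qquad \phi_\tau=\xi,\qquad \xi_\tau=\xi+\frac H{z\Gamma}.
$$

The plane $\phi=\xi=0$ is invariant, and on it $z_\tau=\Lambda-3z-x^2$. De Sitter infinity is the fixed point $(0,\Lambda/3,0,0)$. The linearization there has eigenvalues $-1$ and $-3$, together with those of

$$
\phi_{\tau\tau}+3\phi_\tau+\frac{3\mu_\infty^2}\Lambda\phi=0 .\tag{28}
$$

If $\mu_\infty^2>0$, the fixed point is a sink, and its basin of attraction is open. The SdS orbit lies in this basin. At a fixed radius just beyond $r_c$, the solution (26) tends to that orbit as $\epsilon\to0$. For small $\epsilon$ it therefore extends to all larger $r$, with $N<0$, and converges to the sink.

The equations for $(\phi,\xi)$ can be written as a homogeneous linear system whose coefficients tend to those of (28). Moreover, by parity, $r\Sigma$ and $(\partial_\tau+3)(z+x^2-\Lambda/3)$ are $O(\phi^2+\xi^2)$. Hence, for every positive $\Delta<\operatorname{Re}\big(\frac32-\sqrt{\frac94-3\mu_\infty^2/\Lambda}\,\big)$,

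$$
\phi,\ r\phi'=O(r^{-\Delta}),\qquad N=1-\frac{\Lambda r^2}3+O(r^{2-2\Delta}),\qquad \sigma=\sigma_\infty+O(r^{-2\Delta}),\quad \sigma_\infty>0 .\tag{29}
$$

The frame components of the curvature are analytic functions of $(x,z,\phi,\xi)$, so they tend to their dS values. This is what we mean by asymptotically dS. As usual for a massive field in dS space, the mass function need not converge.

For $k=0$, the condition $\mu_\infty^2>0$ is automatic by (24). We can also work in one fixed theory. Given $0<\alpha<m^2/(8\Lambda^2)$, choose masses $M_1,M_2$ with $\alpha_0(M_1)<\alpha<\alpha_0(M_2)$. For each small $\epsilon$, the intermediate value theorem gives a mass between them at which the coupling in (26) equals $\alpha$. We have proved:

**Result 1.** *For every $m>0$ and $0<3M\sqrt\Lambda<1$, a branch of black holes with no scalar node in the static region bifurcates from SdS at $\alpha_0$. Its members are analytic from the event horizon through the cosmological horizon to $r=\infty$, where they obey (29). Every theory (2) with $0<\alpha<m^2/(8\Lambda^2)$ has such solutions for all sufficiently small $\epsilon\neq0$. The branches with $k\ge1$ also exist, and they obey (29) if $\alpha_k<3m^2/(8\Lambda^2)$.*

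### C. Finite amplitude for a light scalar field

Now write

$$
W=\mathcal W(v),\qquad F=\mathcal F(v),\qquad v=m^2\phi^2,\tag{30}
$$

and let $m\to0$ with the functions $\mathcal W,\mathcal F$ fixed. In the quadratic model, $\mathcal W=\Lambda+v/2$ and $\mathcal F=(\alpha/m^2)v$. Define

$$
\Xi(v)=\frac{3\mathcal W_v}{2\mathcal W^2\mathcal F_v}.\tag{31}
$$

We assume $\mathcal W>0$, $\mathcal F_v>0$ and $\Xi>6$ on an interval $[0,v_1]$. At $v=0$, this says $0<\alpha<m^2/(8\Lambda^2)$.

Put $\phi=\epsilon y$, $p=\epsilon m^2q$ and $v_0=m^2\epsilon^2\in[0,v_1]$, so that $v=v_0y^2$. Each of $p,F_\phi,W_\phi$ carries a factor $\epsilon m^2$. A product of two of them carries $m^2v_0$, and $F_{\phi\phi}=O(m^2)$. Thus the system, with $\mathcal E=\epsilon m^2\hat{\mathcal E}$, is analytic in $(m^2,v_0)$. At $m=0$ it becomes

$$
y'=0,\qquad rN'=u-\mathcal Wr^2,\qquad \hat{\mathcal E}=(r^2Nq)'-r^2y\big(\mathcal W_v-\tfrac12\mathcal F_v\mathcal G\big)=0 .\tag{32}
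$$

We match as before, now at $r=\mathcal W(v_0)^{-1/2}$ and with unknowns $(y_+,r_+,r_-)$. At $m=0$, matching $y$ gives $y_+=1$. Matching $N$ says that the metric is SdS with cosmological constant $\mathcal W(v_0)$. By (17), with $\rho=r_-/r_+$, matching $q$ requires

$$
\int r^2\big(\mathcal W_v-\tfrac12\mathcal F_v\mathcal G\big)dr=\tfrac23V\mathcal W^2\mathcal F_v\,\big(\Xi-\Theta(\rho)\big)=0 .\tag{33}
$$

This has a unique root $\rho\in(0,1)$. The root is simple, because $\Theta'(\rho)<0$ and $r_-^2=3\rho^2/[\mathcal W(1+\rho+\rho^2)]$ increases with $\rho$. The three conditions thus fix the three unknowns successively and nondegenerately. The implicit function theorem gives exact solutions for small $m$, uniformly in $v_0\in[0,v_1]$.

Beyond $r_+$ we use $\psi=m\phi$ and $w=\xi/m$, so that $\psi_\tau=m^2w$. Up to $O(m^2)$ terms, which vanish at $\psi=w=0$,

$$
z_\tau=\mathcal W-3z-x^2,\qquad zw_\tau=-(\mathcal W-x^2)w-\psi\big(\mathcal W_v-\tfrac12\mathcal F_v\mathcal G\big),\tag{34}
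$$

where $\mathcal G=12(z+x^2-\mathcal W/3)^2+\frac83\mathcal W^2$. This is a slow-fast system of the type studied in [21], and we give the estimate directly. Define

$$
w_*(\psi)=-\tfrac23\psi\,\mathcal F_v\mathcal W\,(\Xi-2),\qquad \zeta=\big(x,\ z-\mathcal W/3,\ w-w_*\big).
$$

Then $\zeta_\tau=-\mathrm{diag}(1,3,3)\,\zeta+O(|\zeta|^2)+m^2O(|\psi|+|\zeta|)$. Choose $\psi_2$ slightly larger than $\sqrt{v_1}$, so that our assumptions still hold. For $|\psi|\le\psi_2$, $|\zeta|\le\zeta_0$ with $\zeta_0$ small, and $m$ small, there are constants $c_1,c_2>0$ such that

$$
\psi\psi_\tau\le-c_1m^2\psi^2+m^2|\psi||\zeta|,\qquad \zeta\cdot\zeta_\tau\le-\tfrac12|\zeta|^2+c_2m^2|\psi||\zeta| .\tag{35}
$$

This box is forward invariant if $m^2\ll\zeta_0<c_1\psi_2$. Adding the two inequalities shows that $\psi^2+|\zeta|^2$ decays exponentially inside it.

At $m=0$, $\psi$ is constant and (34) gives $\zeta\to0$ as $r\to\infty$. By continuity, the solution for small $m$ enters the box at a finite radius. It then converges to the sink of Sec. IV B.

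**Result 2.** *Under the above assumptions and for all sufficiently small $m$, the nodeless branch extends over $0<m^2\phi(r_-)^2=v_0\le v_1$. Between the horizons the metric is, up to $O(m^2)$, SdS with cosmological constant $\mathcal W(v_0)$ and $\Theta(\rho)=\Xi(v_0)$. At infinity the solution obeys (29) with the original $\Lambda$.*

In the quadratic model, $\Xi=3m^2/(4\alpha\mathcal W^2)$. Any $v_1$ with $\mathcal W(v_1)<m/\sqrt{8\alpha}$ is then allowed, and $\rho\to1$ as this bound is approached. At the bound there is an exact solution for every $m$, namely the Nariai metric with a constant scalar field satisfying $W=m/\sqrt{8\alpha}$.

## V. Analysis of the (in)stability of the scalarized black holes

### A. The radial perturbation equation

We follow the usual reduction [5,22], keeping track of both horizons. Let $\eta=\delta\phi$ at fixed areal radius, which is gauge invariant. For a mode with $\omega\ne0$, Eq. (8) gives $\delta N=\mathcal N[\eta]$, where

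$$
\mathcal N[\eta]=\frac{-2r^2Np\,\eta-4Nu(F_\phi\eta)'+2uYF_\phi\eta}D .\tag{36}
$$

Equation (6) can be written as $\mathcal T\equiv(ru)'-Wr^2-r^2Np^2+2uF'N'-4(NuF')'=0$. In its linearization, the terms in $\delta N$ form a total derivative by (10), and the terms in $\eta$ do so by (9). For arbitrary $(\delta N,\eta)$ the result is

$$
\sigma\,\delta\mathcal T=-\big\{\sigma D\,(\delta N-\mathcal N[\eta])\big\}' .\tag{37}
$$

Thus (36) also solves the linearization of (6). Equation (7) determines $\delta\sigma$ by a quadrature. Its time-dependent term adds $Y_1=4uF_\phi\ddot\eta/(D\sigma^2N)$ to $Y$ and $Y_1/(2N)$ to $\Sigma$.

Let $\mathcal L\eta=N\Gamma\eta''+A\eta'+C\eta$ be the linearization of $\mathcal E$ with $\delta N=\mathcal N[\eta]$. Equation (9) becomes

$$
\mathcal L\eta+\frac{Y_1\Pi}{2N}-\frac{F_\phi(\sigma uY_1)'}\sigma-\frac{r^2\ddot\eta}{\sigma^2N}-\frac{F_\phi u\,\mathcal N[\ddot\eta]}{\sigma^2N^2}=0 .
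$$

The terms in $(F_\phi\ddot\eta)'$ cancel, and those of order $N^{-2}$ combine through $Y-N'=2N\Sigma$. We are left with

$$
\frac{\mathcal K}{\sigma^2N}\,\ddot\eta=\mathcal L\eta,\tag{38}
$$

$$
\mathcal K=r^2-\frac{4uF_\phi}D(r^2p+2F_\phi N')+\frac{4u^2F_\phi^2}{D^2}\big(r^2p^2-1+4NF''+6N'F'\big).\tag{39}
$$

On the solutions of Sec. IV, all coefficients are analytic on $[r_-,r_+]$, and $\mathcal K$ and $\Gamma$ are close to $r^2$. At the horizons, $\mathcal K=\Gamma$ by (13) and $A=\Gamma N'$ by (15).

The equation $J'/J=[A-(N\Gamma)']/(N\Gamma)$ therefore has a positive analytic solution $J$. Equation (38) then takes the form (18), with $P=JN\Gamma$, $Q=-JC$ and $U=J^2\Gamma\mathcal K/\sigma^2$. Since $\mathcal K=\Gamma$ at the horizons, $r_*$ differs from the metric tortoise coordinate by a regular function. Regularity on the future horizons thus gives the boundary conditions of Sec. III A.

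By (20), a positive $T$ with $\mathcal LT<0$ proves radial mode stability, and one with $\mathcal LT>0$ proves instability.

### B. Small amplitude

On a branch with $k\ge1$, the form $I$ has a negative direction at $\epsilon=0$, because $\alpha_k>\alpha_0$. By continuity the branch is unstable for small $\epsilon$.

For $k=0$ we take $T=\partial_\epsilon\phi=\chi+O(\epsilon^2)>0$, as in the principle of exchange of stability [19]. Differentiate $\mathcal T=0$ along the branch. The explicit variation of $\alpha$ contributes $O(\epsilon^3)$, so by (37) the function $\sigma D(\partial_\epsilon N-\mathcal N[T])$ is constant up to $O(\epsilon^3)$. At $r_-$ it equals

$$
-\tfrac12\sigma N'\big[d(r_-^2)/d\epsilon+4F_\phi\big],
$$

which is $O(\epsilon^3)$ by (25). Hence $\partial_\epsilon N=\mathcal N[T]+O(\epsilon^3)$.

From now on in this subsection, $\alpha=\alpha_0$, $u=1-g$ and $h=\alpha\chi^2$. The last relation and (10) give the backreaction explicitly:

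$$
rn=-r^2g\chi\chi'-4guh'+2ug'h,\qquad rs'=r^2\chi'^2+2uh'' .\tag{40}
$$

Next differentiate $\mathcal E=0$ along the branch. Since $\mathcal E_N=O(\epsilon)$ and $\mathcal E_\alpha=\frac12\epsilon r^2\mathcal G\chi+O(\epsilon^3)$, we find

$$
\mathcal LT=-\epsilon^2\,\hat\alpha\,r^2\mathcal G\chi+O(\epsilon^4).\tag{41}
$$

The branch is therefore radially stable if $\hat\alpha>0$ and unstable if $\hat\alpha<0$.

To compute $\hat\alpha$, expand (9) to order $\epsilon^3$:

$$
L\chi_3+\big(r^2(sg+n)\chi'\big)'-\tfrac12m^2r^2s\chi-2\alpha\chi\big(sug'+(un)'+2ugs'\big)'-\lambda r^2\chi^3+r^2\mathcal G\big(\tfrac12\hat\alpha\chi+\beta\chi^3\big)=0 .\tag{42}
$$

Multiply by $\chi$ and integrate over $[r_e,r_c]$. The term in $\chi_3$ drops out, and by (21) and (40) the terms in $s$ give $-\int rns'\,dr$. Integrating the terms in $n$ by parts, we obtain

$$
\frac{\hat\alpha}2\int r^2\mathcal G\chi^2dr=\int r^2(\lambda-\beta\mathcal G)\chi^4dr-B,\tag{43}
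$$

$$
B=-2\int n\,(r^2\chi'^2+2uh'')\,dr+\big[r^2n\chi\chi'-2h(un)'+2h'un\big].\tag{44}
$$

Insert $n=-rg\chi\chi'+(2u/r)(g'h-2gh')$, and split $B=B_0+B_1+B_2$ according to the degree in $h$. Directly,

$$
B_0=2\int r^3g\chi\chi'^3dr,
$$

$$
B_1=4\alpha\big[rug'\chi^3\chi'\big]+\alpha\int ru\big(24g\chi\chi'^3+8g\chi^2\chi'\chi''-4g'\chi^2\chi'^2\big)dr,
$$

$$
B_2=\big[8fg'hh'-4(fg')'h^2\big]-8\int f(g'h-2gh')h''dr,\qquad f=u^2/r .
$$

At the horizons $g'\chi'=\mu^2\chi$, so the boundary term in $B_1$ is $4\alpha\int(ru\mu^2\chi^4)'dr$. After using (21), the terms containing $\chi'$ combine into $12ru(g\chi^2\chi'^2)'+32ug\chi^2\chi'^2$. Integration by parts then gives

$$
\begin{aligned}
B_1&=\alpha\int\big\{4(ru\mu^2)'\chi^4+\big(32u-12(ru)'\big)g\chi^2\chi'^2\big\}dr,\\
B_2&=-\int\big\{4(fg')''h^2+8f'gh'^2\big\}dr .
\end{aligned}\tag{45}
$$

Substituting (16), we arrive at

$$
B=\int r^2\Big\{Z\chi^4+g\chi^2\chi'^2\Big(X-\frac{4\alpha\Lambda}3-\frac{32\alpha^2\Lambda^2}3+\frac{2r\chi'}\chi\Big)\Big\}dr,\tag{46}
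$$

where

$$
Z=2\alpha\Lambda m^2-\frac{16}9\alpha^2\Lambda^3+\frac{96\alpha^2\Lambda M^2}{r^6}+\frac{192\alpha^2M^3}{r^9},\qquad X=\frac{64\alpha M}{r^3}+\frac{384\alpha^2M^2}{r^6}.
$$

We can bound $B$ without knowing the cloud. Since $\chi'<0$, the three terms following $X$ in (46) are negative. Multiplying (21) by $X\chi^3$ and integrating, and using $X'\chi'>0$ and $\mu^2>-24\alpha M^2/r^6$, gives

$$
\int r^2gX\chi^2\chi'^2dr\le\int r^2\,\frac{8\alpha M^2}{r^6}\,X\chi^4dr .
$$

Therefore $B<\bar\lambda\int r^2\chi^4dr$, where, with $K=M/r_e^3$,

$$
\bar\lambda=2\alpha\Lambda m^2+96\alpha^2\Lambda K^2+704\alpha^2K^3+3072\alpha^3K^4 .\tag{47}
$$

**Result 3.** *For small $\epsilon\neq0$, the nodeless black holes have no growing radial mode if $\int r^2(\lambda-\beta\mathcal G)\chi^4dr>B$, and they have one if the inequality is reversed. In particular, they have none if $\beta\le0$ and $\lambda-\frac83\Lambda^2\beta\ge\bar\lambda$. The branches with $k\ge1$ are radially unstable at small amplitude.*

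At fixed $\alpha$, the masses with $\alpha_0(M)=\alpha$ form a compact set by (23), so $\bar\lambda$ is bounded on them. Thus, for $\beta\le0$ and any $0<\alpha<m^2/(8\Lambda^2)$, a large enough $\lambda$ stabilizes the solutions of Result 1 in that fixed theory.

The criterion simplifies in the Nariai limit. As $\mu^2$ vanishes between the horizons, it is $O(r_c-r_e)$. Integrating (21) from the nearer horizon shows that $\chi'$ stays bounded, so $\chi\to1$ while $g\to0$. Then $B/V$ tends to the Nariai value of $Z$, which is $m^4/(2\Lambda)$. The stability condition becomes $\lambda-8\Lambda^2\beta>m^4/(2\Lambda)$, and the quadratic model violates it for every $m$.

### C. Light scalar field

For the solutions of Result 2, $\mathcal L=\partial_r\,r^2N\partial_r+O(m^2)$ and $C=m^2C_1+O(m^4)$. By (36), $C_1$ is the derivative of $\hat{\mathcal E}$ in (32) with respect to $y$, taken at $y=1$ and fixed $q$, when $N$ varies according to

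$$
\partial_yN=\frac{v_0}r\big(4uN'\mathcal F_v-2r^2Nq\big)=-\tfrac23v_0\mathcal W_vr^2+\frac{\rm const}r .
$$

The second form follows from the first integral $r^2Nq=\frac13r^3\mathcal W_v+2\mathcal F_vuN'+\rm const$. It shows that the variation stays in the SdS family with cosmological constant $\mathcal W(v)$. The first form, evaluated at $N=0$, shows that the horizons move as $d(r_\pm^2)/dv=-4\mathcal F_v$.

Along this family, $\int\hat{\mathcal E}\,dr$ is $-y$ times the expression in (33). The motion of the endpoints does not contribute to its derivative, because $\hat{\mathcal E}=0$ on the background. Hence

$$
\int C_1dr=-\tfrac43v_0V\mathcal W^2\mathcal F_v\Big(\Xi_v-\frac{d\Theta}{dv}\Big),\tag{48}
$$

where, using $\Theta=\Xi$ on the background,

$$
\frac{d\Theta}{dv}=\frac{2\mathcal F_v(1-\rho^2)^2}{\rho\,r_-^2}=\frac{\mathcal W_v}{\mathcal W}\,\frac{(\Xi-2)(\Xi-3)(\Xi-6)}\Xi .
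$$

Let $T_1$ solve $(r^2NT_1')'=-C_1+r^2V^{-1}\int C_1dr$. The source has zero integral, so $T_1$ can be taken analytic at both horizons. Then $T=1+m^2T_1$ is positive and $\mathcal LT=m^2r^2V^{-1}\int C_1dr+O(m^4)$.

**Result 4.** *Fix $v_0\in(0,v_1]$. For sufficiently small $m$, the solution of Result 2 has no growing radial mode if, at $v_0$,*

$$
\frac{d\ln\Xi}{d\ln\mathcal W}>\frac{(\Xi-2)(\Xi-3)(\Xi-6)}{\Xi^2},\tag{49}
$$

*and it has one if the inequality is reversed.*

The derivative in (48) is taken at fixed $S_W$, and $\Theta$ decreases with $S_W$ at fixed $v$. So (49) says that the Wald entropy decreases along the branch as the hair grows.

As a check, consider $v_0\to0$. Condition (49) then becomes

$$
\frac\lambda{m^4}-\frac\beta{\alpha m^2}>\frac{\Xi^3-9\Xi^2+36\Xi-36+2\Xi^2-2\Xi^2}{4\Lambda\Xi^2}\Bigg|_{v=0}=\frac{\Xi^3-9\Xi^2+36\Xi-36}{4\Lambda\Xi^2}\Bigg|_{v=0}.
$$

The same condition follows independently from Result 3 as $m\to0$, where $\chi\to1$, $\alpha_0\simeq m^2/\langle\mathcal G\rangle$ and $B\simeq\int r^2Z\,dr$.

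In the quadratic model the left side of (49) is $-2$, so the light-field branch is unstable at every amplitude covered by Result 2.

For a stable example, take $\mathcal W=\Lambda+v/2$ and an exponential coupling of the type used in [2], $\mathcal F\propto1-e^{-v/v_s}$. Choose $v_s=\Lambda/10$ and $\Xi(0)=7$. On $0<v\le v_s$, the left side of (49) is $2\mathcal W/v_s-2\ge18$. Since $7<\Xi<7e$ there, the right side is less than $\Xi-6<14$. This finite stretch of the branch is radially stable.

### D. Axial perturbations

The axial sector of Horndeski black holes was reduced to one equation in [23]; see also [24]. For (1) and $\ell\ge2$ it can be written as

$$
\frac{\ddot\Psi}{\sigma Nr^2G_2}=\Big(\frac{\sigma N\Psi'}{r^2G_1}\Big)'-\frac{(\ell-1)(\ell+2)\,\sigma}{r^4G_3}\Psi,\tag{50}
$$

with $G_1=1-4NF''-2N'F'$, $G_2=1-2YF'$ and $G_3=1-4NF'/r$. The dipole only adds slow rotation.

On our solutions, all three functions are $1+O(\epsilon^2)$ or $1+O(m^2)$, uniformly between the horizons. Thus (50) has the form (18) with $Q>0$, and no axial mode grows.

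## VI. Conclusion and discussion

We have shown that a massive scalar field allows spontaneous scalarization of dS black holes in EsGB theory through the nodeless cloud. The effective mass squared of that cloud must change sign between the horizons. This invalidates the node argument of [14], and it also makes the far field nontachyonic, which removes the obstruction found in [12]. The resulting black holes are regular at both horizons and asymptotically dS, for every scalar mass and every subextremal background.

Their radial stability is decided by (43) and (46) near the bifurcation, and by (49) at finite amplitude for a light field. The quadratic model is unstable in the light-field and Nariai limits. A sufficient quartic self-interaction, or a saturating coupling, gives solutions with no growing radial or axial mode.

Several questions remain. We have not determined the sign of $B$ between those two limits, although (46) reduces it to a quadrature. We have not treated polar perturbations of the hairy solutions with $\ell\ge1$, or nonlinear stability. It would also be interesting to follow the branch to large amplitude when $m^2\gtrsim\Lambda$, and to include charge or rotation.
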